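\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}

\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\Vb}{\overline{V}^{\vee}}
\newcommand{\ah}{\mathbf{ah}}

\begin{document}

\title[The Appell-Humbert Theorem for Gerbes]
{A Short Proof of the Appell-Humbert Theorem for Gerbes on Complex Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ben-Bassat's Appell-Humbert theorem, which
describes every holomorphic gerbe on a complex torus by an explicit cocycle.
One formula turns differential forms with affine coefficients into cochains
on the lattice. It commutes with the differentials, and it preserves both
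holomorphicity and integrality. The gerbe with a given topological class is
obtained by applying this formula to a primitive of that class. The same
formula supplies the isomorphisms between these gerbes, a Poincar\'e gerbe,
and representatives for the classes in $H^{p}(X,\OO^{\times})$ for every
$p\geq 1$.
\end{abstract}

\maketitle

{\tiny \tableofcontents}

\section{Introduction}\label{intro}

The classical theorem of Appell and Humbert \cite[\S 2]{Mu1970} attaches an
explicit factor of automorphy to each line bundle on a complex torus
$X=V/\Lambda$. One degree higher, $H^{2}(X,\OO^{\times})$ classifies
holomorphic gerbes (\cite{Gi1971}, \cite{Br1993}), and the corresponding
theorem is the main result of Ben-Bassat's paper \cite{Be2012}. As an
abstract group, $H^{2}(X,\OO^{\times})$ can be read off from the exponential
sequence. The substance of the theorem is to write down, additively in the
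topological class $E$, a holomorphic $2$-cochain on $\Lambda$ whose boundary
is integral and represents $E$, together with the isomorphisms between the
resulting gerbes. In \cite{Be2012} this cochain is sought in the form
$H(v)+\beta$. The linear term $H$ is checked by two skew-symmetrizations.
The imaginary and real parts of the constant $\beta$ are then found
separately, the real part through a computation which occupies an appendix.
The isomorphisms need a further calculation. The sequel \cite{Be2011} quotes
the same cocycle, and we know of no other proof.

In the proof given here there are no constants to solve for. We define a map
$\sigma$ from forms to cochains with $\delta\sigma=\sigma d$
(Lemma \ref{lem:chain}), and take a primitive $KE$ of $E$ with complex linear
coefficients (Lemma \ref{lem:primitive}). The cocycle for a pair $(B,E)$ is
$\exp\sigma(B+KE)$, and its verification is the single line
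\[
\delta\sigma(B+KE)=\sigma(dKE)=\sigma(E),
\]
whose right hand side is integral by inspection. The same two lemmas give
the isomorphisms. This proves the whole theorem, with closed formulas, in
Section \ref{AH}. No result of \cite{Be2012} is used. That paper also
contains a theorem of the hyper-cube and a theorem on fine moduli. These are
separate results, and we do not reprove them.

Our ingredients have the following antecedents. Producing group cochains by
integrating forms over simplices is classical, see for instance
\cite{Du1976}. The map $\sigma$ integrates over coordinate boxes instead.
The boxes are placed according to the Alexander-Whitney pattern which
appears in the explicit chain maps from bar to Koszul resolutions of Shepler
and Witherspoon \cite{ShWi2011} for polynomial rings, and of Huang, Wan and
Ye \cite{HuWaYe2020} for finite abelian groups. For affine coefficients,
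integration over a box is evaluation at its center, which is why our formula
and its proof are short. The operator $K$ is the homotopy from the
Poincar\'e lemma, taken in the holomorphic variables only. On integral
$2$-forms $\sigma$ is the map of the same name in \cite{Be2012}, and $KE$
turns out to be twice the term $H$ found there (Remark \ref{rmk:compare}).
What we add is the observation that $\sigma$ extends to a cochain map which
respects holomorphicity and integrality at the same time.

\section{Conventions}\label{convent}

Let $\Lambda$ be a lattice of rank $n=2g$ in a complex vector space $V$ of
dimension $g$, and let $\pi:V\to X=V/\Lambda$ be the projection. We fix a
basis $e_{1},\dots,e_{n}$ of $\Lambda$, with dual real coordinates
$x_{1},\dots,x_{n}$ on $V$. We write $\exp(z)$ for $e^{2\pi i z}$.

The group $\Alt^{p}(\Lambda,\CC)$ of alternating $p$-forms on $\Lambda$ is
identified with the group of constant differential forms on $V$ by
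\[
\Omega=\sum_{j_{1}<\dots<j_{p}}\Omega(e_{j_{1}},\dots,e_{j_{p}})\,
dx_{j_{1}}\wedge\dots\wedge dx_{j_{p}}.
\]
The {\em coefficients} of a differential form are always taken in this
basis, so $\Alt^{p}(\Lambda,\ZZ)$ consists of the forms whose coefficients
are integers. The component of $\Omega$ of type $(r,s)$ is denoted
$\Omega^{r,s}$. The constant forms of type $(0,p)$ make up $\wedge^{p}\Vb$,
and $\Omega^{H}=\Omega^{0,p}$ is the {\em Hodge projection}.

The lattice acts on functions on $V$ by translation, and the boundary of a
$p$-cochain $c$ is
\begin{equation}\label{eqn:delta}
\begin{split}
(\delta c)_{\lambda_{0},\dots,\lambda_{p}}(v)
&=c_{\lambda_{1},\dots,\lambda_{p}}(v+\lambda_{0})
+\sum_{a=1}^{p}(-1)^{a}
c_{\lambda_{0},\dots,\lambda_{a-1}+\lambda_{a},\dots,\lambda_{p}}(v)\\
&\quad+(-1)^{p+1}c_{\lambda_{0},\dots,\lambda_{p-1}}(v).
\end{split}
\end{equation}
Gerbes are banded by $\OO^{\times}$, and those on $X$ form the $2$-category
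$\GG erbes(X)$.

\section{Recollection of Some Facts About Cohomology}\label{recall}

We use three standard facts, which are also the starting point of
\cite{Be2012}.

\begin{enumerate}
\item[(F1)] For $\mathcal{S}=\ZZ,\CC,\OO,\OO^{\times}$ the natural map
$H^{p}(\Lambda,\mathcal{S}(V))\to H^{p}(X,\mathcal{S})$ is an isomorphism,
because these sheaves have no higher cohomology on $V$. These maps respect
cup products and the long exact sequence of
$0\to\ZZ\to\OO\to\OO^{\times}\to 1$ \cite[Appendix to \S 2]{Mu1970}. In
particular, the {\em topological class} in $H^{p+1}(X,\ZZ)$ of a
$p$-cocycle $\exp(\Theta)$ is the class of $\delta\Theta$.

\item[(F2)] For $R=\ZZ,\CC$ we have $H^{p}(X,R)=\Alt^{p}(\Lambda,R)$, where
$dx_{j_{1}}\wedge\dots\wedge dx_{j_{p}}$ is the class of the cup product
cocycle $(\lambda_{1},\dots,\lambda_{p})\mapsto
x_{j_{1}}(\lambda_{1})\cdots x_{j_{p}}(\lambda_{p})$. Moreover
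$H^{p}(X,\OO)=\wedge^{p}\Vb$, and the map $H^{p}(X,\CC)\to H^{p}(X,\OO)$ is
the Hodge projection \cite[\S 1]{Mu1970}.

\item[(F3)] Equivalence classes of gerbes under $\otimes$ form the group
$H^{2}(X,\OO^{\times})$ (\cite{Gi1971}, \cite[Chapter 5]{Br1993}). A
normalized cocycle $\Phi\in Z^{2}(\Lambda,\OO^{\times}(V))$, meaning one
with $\Phi_{\lambda,0}=\Phi_{0,\lambda}=1$, defines a gerbe $\GG_{\Phi}$ of
class $[\Phi]$. If $\Phi'=\Phi\cdot\delta C$ is another one, then the
$1$-cochain $C$ defines an isomorphism $I_{C}:\GG_{\Phi}\to\GG_{\Phi'}$. We
have $I_{1}=\mathrm{id}$ and $I_{C'}\circ I_{C}=I_{C'C}$. This construction
is recalled in the appendix.
\end{enumerate}

\begin{dfn}
Let $A(\Lambda)=\{E\in\Alt^{3}(\Lambda,\ZZ)\mid E^{H}=0\}$.
\end{dfn}

In \cite{Be2012} this group is defined by the equation
\[
E(u,v,w)=E(iu,iv,w)+E(u,iv,iw)+E(iu,v,iw).
\]
The two definitions agree. Indeed, the operator on the right acts by $1$ on
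the types $(2,1)$ and $(1,2)$ and by $-3$ on the types $(3,0)$ and $(0,3)$,
and $E^{3,0}$ is the conjugate of $E^{0,3}$. By (F2), the exponential
sequence gives an exact sequence
\begin{equation}\label{eqn:SES}
0\to\wedge^{2}\Vb/\Alt^{2}(\Lambda,\ZZ)^{H}
\xrightarrow{\ \exp\ }H^{2}(X,\OO^{\times})\to A(\Lambda)\to 0.
\end{equation}
Since $A(\Lambda)$ is free, this sequence splits for formal reasons, but
that argument exhibits no cocycle. We now construct a splitting by a formula.

\section{From Forms to Cochains}\label{forms}

Call a differential form on $V$ {\em affine} if its coefficients are complex
linear combinations of $1,x_{1},\dots,x_{n}$. For $0\leq j\leq n+1$ let
$P_{j}:V\to V$ be the real linear map with
\[
P_{j}e_{k}=
\begin{cases}
0 & k<j,\\
\frac{1}{2}e_{k} & k=j,\\
e_{k} & k>j.
\end{cases}
\]
Thus $P_{0}$ is the identity and $P_{n+1}=0$.

\begin{dfn}\label{dfn:sigma}
Let $\sigma$ be the $\CC$-linear map from affine $p$-forms to $p$-cochains
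on $\Lambda$ which sends $\omega=f\,dx_{j_{1}}\wedge\dots\wedge dx_{j_{p}}$,
for $j_{1}<\dots<j_{p}$, to
\[
\sigma(\omega)_{\lambda_{1},\dots,\lambda_{p}}(v)
=x_{j_{1}}(\lambda_{1})\cdots x_{j_{p}}(\lambda_{p})\,
f(v+P_{j_{1}}\lambda_{1}+\dots+P_{j_{p}}\lambda_{p}).
\]
\end{dfn}

This formula only translates $f$ and multiplies it by an integer. Together
with (F2), this shows the following.
\begin{enumerate}
\item[(a)] If the coefficients of $\omega$ are holomorphic, then
$\sigma(\omega)$ takes values in $\OO(V)$.
\item[(b)] If $\Omega\in\Alt^{p}(\Lambda,R)$ with $R=\ZZ$ or $\CC$, then
$\sigma(\Omega)$ is an $R$-valued cocycle of class $\Omega$.
\end{enumerate}

\begin{lem}\label{lem:chain}
Every affine form $\omega$ satisfies $\delta\sigma(\omega)=\sigma(d\omega)$.
\end{lem}

{\bf Proof.}
Both sides vanish on constant forms, so we may take
$\omega=x_{k}\,dx_{j_{1}}\wedge\dots\wedge dx_{j_{p}}$ with
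$j_{1}<\dots<j_{p}$. Put $j_{0}=0$ and $j_{p+1}=n+1$. Fix $v$ and
$\lambda_{0},\dots,\lambda_{p}$. With $b$ ranging over $0,\dots,p$, set
\begin{align*}
m_{a}&=\prod_{b<a}x_{j_{b+1}}(\lambda_{b})\prod_{b>a}x_{j_{b}}(\lambda_{b})
&&(0\leq a\leq p),\\
w_{a}&=v+\sum_{b<a}P_{j_{b+1}}\lambda_{b}+\sum_{b\geq a}P_{j_{b}}\lambda_{b}
&&(0\leq a\leq p+1),
\end{align*}
and $m_{-1}=m_{p+1}=0$. For $c=\sigma(\omega)$, the $p+2$ terms of
(\ref{eqn:delta}) are $(-1)^{a}(m_{a-1}+m_{a})\,x_{k}(w_{a})$ with
$0\leq a\leq p+1$. Since
$w_{a}-w_{a+1}=(P_{j_{a}}-P_{j_{a+1}})\lambda_{a}$, their sum is
\begin{equation}\label{eqn:telescope}
\sum_{a=0}^{p}(-1)^{a}m_{a}\,x_{k}(w_{a}-w_{a+1})
=\sum_{a=0}^{p}(-1)^{a}\epsilon_{a}\,m_{a}\,x_{k}(\lambda_{a}).
\end{equation}
Here $\epsilon_{a}$ is $1$ if $j_{a}<k<j_{a+1}$, it is $\frac{1}{2}$ if $k$
equals $j_{a}$ or $j_{a+1}$, and it is $0$ otherwise.

Suppose that $j_{a}<k<j_{a+1}$ for some $a$. Then (\ref{eqn:telescope}) is
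the single term $(-1)^{a}m_{a}x_{k}(\lambda_{a})$. This is
$\sigma(d\omega)$, because $dx_{k}$ must pass $a$ factors to reach its place
in increasing order. Otherwise $k=j_{a}$ for some $1\leq a\leq p$, and
$d\omega=0$. Then only the terms $a-1$ and $a$ of (\ref{eqn:telescope})
remain, and they cancel because
$m_{a-1}x_{j_{a}}(\lambda_{a-1})=m_{a}x_{j_{a}}(\lambda_{a})$.

\ \hfill $\Box$

Let $z_{1},\dots,z_{g}$ be complex linear coordinates on $V$, and let
$\iota$ be contraction with the vector field
$\sum_{k}z_{k}\,\partial/\partial z_{k}$, which does not depend on their
choice.

\begin{dfn}
For a constant $p$-form $\Omega$ let
\[
K\Omega=\sum_{r=1}^{p}\frac{1}{r}\,\iota\,\Omega^{r,p-r}.
\]
\end{dfn}

\begin{lem}\label{lem:primitive}
The coefficients of $K\Omega$ are complex linear functions on $V$, and
$dK\Omega=\Omega-\Omega^{H}$.
\end{lem}

{\bf Proof.}
By linearity take $\Omega=dz_{k_{1}}\wedge\dots\wedge dz_{k_{r}}\wedge\eta$
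with $\eta$ constant of type $(0,p-r)$. If $r=0$, then $K\Omega=0$ and
$\Omega=\Omega^{H}$. If $r\geq 1$, then $\Omega^{H}=0$ and
\[
K\Omega=\frac{1}{r}\sum_{a=1}^{r}(-1)^{a-1}z_{k_{a}}\,
dz_{k_{1}}\wedge\dots\wedge\widehat{dz_{k_{a}}}\wedge\dots\wedge
dz_{k_{r}}\wedge\eta.
\]
Each of the $r$ summands is a complex coordinate times a constant form, and
has differential $\Omega$.

\ \hfill $\Box$

By (a) and the two lemmas, for every constant form $\Omega$ the cochain
$\sigma(K\Omega)$ takes values in $\OO(V)$ and satisfies
\begin{equation}\label{eqn:key}
\delta\sigma(K\Omega)=\sigma(\Omega)-\sigma(\Omega^{H}).
\end{equation}

\begin{rmk}
The value of $\sigma(f\,dx_{j}\wedge dx_{k})$ is the integral of this form
over the rectangle with sides $x_{j}(\lambda_{1})e_{j}$,
$x_{k}(\lambda_{2})e_{k}$ and center $v+P_{j}\lambda_{1}+P_{k}\lambda_{2}$.
Integration over straight simplices would also give a cochain map, but it
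sends an integral $3$-form $E$ to $\frac{1}{6}E$. Correcting $\frac{1}{6}E$
to an integral cocycle is the main step of Appendix 1 of \cite{Be2012}. A
box with integral sides has integral volume, so here no correction is needed.
\end{rmk}

\section{The Appell-Humbert Theorem}\label{AH}

We apply (\ref{eqn:key}) to $3$-forms to obtain gerbes, and to $2$-forms to
obtain isomorphisms.

\begin{dfn}\label{dfn:cocycles}
For $B\in\wedge^{2}\Vb$, $E\in A(\Lambda)$ and $\mu\in\Alt^{2}(\Lambda,\ZZ)$
let
\[
\Phi^{(B,E)}=\exp\sigma(B+KE),\qquad C^{\mu}=\exp\sigma(-K\mu).
\]
\end{dfn}

Both cochains take values in $\OO^{\times}(V)$, by (a). Written out, the
first is
\begin{equation}\label{eqn:formula}
\Phi^{(B,E)}_{\lambda_{1},\lambda_{2}}(v)=
\exp\sum_{j<k}x_{j}(\lambda_{1})x_{k}(\lambda_{2})
\Big(B(e_{j},e_{k})+h_{jk}(v+P_{j}\lambda_{1}+P_{k}\lambda_{2})\Big),
\end{equation}
where $h_{jk}(v)=(E^{1,2}+\frac{1}{2}E^{2,1})(v',e_{j},e_{k})$ and $v'$ is
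the $(1,0)$ component of $v$ in $V\otimes_{\mathbb{R}}\CC$. In particular
$\Phi^{(B,E)}$ is normalized.

Let $[\wedge^{2}\Vb/\Alt^{2}(\Lambda,\ZZ)]\times A(\Lambda)$ be the groupoid
whose objects are the pairs $(B,E)$ and whose arrows are
$\mu:(B,E)\to(B+\mu^{H},E)$ for $\mu\in\Alt^{2}(\Lambda,\ZZ)$, composed by
addition. We regard it as a $2$-category with only identity $2$-morphisms.

\begin{thm}[Ben-Bassat]\label{thm:AH}
The assignments $(B,E)\mapsto\GG_{\Phi^{(B,E)}}$ and
$\mu\mapsto I_{C^{\mu}}$ define a functor of $2$-categories
\[
\ah:[\wedge^{2}\Vb/\Alt^{2}(\Lambda,\ZZ)]\times A(\Lambda)\to\GG erbes(X).
\]
The gerbe $\ah(B,E)$ has topological class $E$, and $[\ah(B,0)]$ is the
image of $B\in H^{2}(X,\OO)$ in $H^{2}(X,\OO^{\times})$. On equivalence
classes, $\ah$ induces an isomorphism of groups
\[
\big(\wedge^{2}\Vb/\Alt^{2}(\Lambda,\ZZ)^{H}\big)\times A(\Lambda)
\to H^{2}(X,\OO^{\times}),
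\]
taking addition of forms to the tensor product of gerbes.
\end{thm}

{\bf Proof.}
Since $\sigma(B)$ is a cocycle and $E^{H}=0$, equation (\ref{eqn:key}) gives
\[
\delta\sigma(B+KE)=\sigma(E).
\]
By (b) the right hand side is integral and represents $E$. Hence
$\Phi^{(B,E)}$ is a cocycle, and its topological class is $E$. By (b) and
(F2), $\sigma(B)$ represents $B^{H}=B$ in $H^{2}(X,\OO)$, so
$\Phi^{(B,0)}$ represents the image of $B$.

Since $\sigma(\mu)$ is integral, equation (\ref{eqn:key}) also gives
\[
\delta C^{\mu}=\exp\big(\sigma(\mu^{H})-\sigma(\mu)\big)
=\exp\sigma(\mu^{H})=\Phi^{(B+\mu^{H},E)}/\Phi^{(B,E)}.
\]
So $I_{C^{\mu}}$ is an isomorphism $\ah(B,E)\to\ah(B+\mu^{H},E)$. The maps
$\sigma$ and $K$ are linear, and therefore
\[
C^{\mu+\mu'}=C^{\mu}C^{\mu'},\qquad
\Phi^{(B+B',E+E')}=\Phi^{(B,E)}\Phi^{(B',E')}.
\]
By (F3), the first equation makes $\ah$ a strict functor, and the second
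makes the induced map a homomorphism. We have shown that this homomorphism
restricts on the first factor to the inclusion in (\ref{eqn:SES}), and on
the second factor to a section of the projection in (\ref{eqn:SES}). It is
therefore an isomorphism.

\ \hfill $\Box$

Neither (\ref{eqn:key}) nor the derivation of (\ref{eqn:SES}) depends on the
degree. The same argument on cohomology classes therefore proves the
following.

\begin{cor}
For every $p\geq 1$, the formula $(B,E)\mapsto\exp\sigma(B+KE)$ induces an
isomorphism
\[
\big(\wedge^{p}\Vb/\Alt^{p}(\Lambda,\ZZ)^{H}\big)\times
\{E\in\Alt^{p+1}(\Lambda,\ZZ)\mid E^{H}=0\}\to H^{p}(X,\OO^{\times}).
\]
\end{cor}

\begin{rmk}\label{rmk:compare}
An explicit boundary puts (\ref{eqn:formula}) in the shape used in
\cite{Be2012}. Let
$q_{\lambda}(v)=\frac{1}{2}\sum_{j<k}x_{j}(\lambda)x_{k}(\lambda)
\big(B(e_{j},e_{k})+h_{jk}(v)\big)$. Expanding $\delta q$ gives
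\[
\big(\sigma(B+KE)+\delta q\big)_{\lambda_{1},\lambda_{2}}(v)
=\tfrac{1}{2}B(\lambda_{1},\lambda_{2})
+\tfrac{1}{2}(KE)_{v}(\lambda_{1},\lambda_{2})
+\beta_{\lambda_{1},\lambda_{2}},
\]
where
\[
\beta_{\lambda_{1},\lambda_{2}}=\sum_{j<k}x_{k}(\lambda_{2})
\Big(x_{j}(\lambda_{1})\,h_{jk}(P_{j}\lambda_{1}+P_{k}\lambda_{2})
+\tfrac{1}{2}x_{j}(\lambda_{2})\,h_{jk}(\lambda_{1})\Big).
\]
The linear term of \cite{Be2012} can be written as
\[
H_{\lambda_{1},\lambda_{2}}(v)=\tfrac{1}{4}E(v',\lambda_{1},\lambda_{2})
+\tfrac{i}{8}\big(E(v',i\lambda_{1},\lambda_{2})
+E(v',\lambda_{1},i\lambda_{2})\big).
\]
The forms $E^{2,1}(v',\cdot,\cdot)$ and $E^{1,2}(v',\cdot,\cdot)$ have types
$(1,1)$ and $(0,2)$, so they enter $H$ with the coefficients $\frac{1}{4}$
and $\frac{1}{2}$. Thus $H=\frac{1}{2}KE$. The constant $\beta$ is not
unique, and we do not claim that ours is the one chosen in \cite{Be2012}.
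\end{rmk}

\section{A Poincar\'e Gerbe}\label{univ}

Equation (\ref{eqn:key}) also assembles the gerbes $\ah(B,0)$ into a family,
as is done in \cite{Be2012} by a longer formula. Let
$\Gamma=\Lambda\times\Alt^{2}(\Lambda,\ZZ)$ act on $W=V\times\wedge^{2}\Vb$,
with $(\lambda,\mu)$ translating by $(\lambda,\mu^{H})$. For
$\gamma_{a}=(\lambda_{a},\mu_{a})$ define a holomorphic function on $W$ by
\[
\psi_{\gamma_{1},\gamma_{2}}(v,B)=\sigma(B)_{\lambda_{1},\lambda_{2}}
-\sigma(K\mu_{1})_{\lambda_{2}}(v+\lambda_{1}).
\]

\begin{cor}
The cochain $\exp\psi$ lies in $Z^{2}(\Gamma,\OO^{\times}(W))$. Its
restriction to the subgroup $\Lambda$ acting on $V\times\{B\}$ is
$\Phi^{(B,0)}$.
\end{cor}

{\bf Proof.}
Evaluate the boundary at $(\gamma_{1},\gamma_{2},\gamma_{3})$. The first
term of $\psi$ contributes $\sigma(\mu_{1}^{H})_{\lambda_{2},\lambda_{3}}$.
In the contribution of the second term the occurrences of $\mu_{2}$ cancel,
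which leaves
$(\delta\sigma(K\mu_{1}))_{\lambda_{2},\lambda_{3}}(v+\lambda_{1})$. By
(\ref{eqn:key}) the total is the integer
$\sigma(\mu_{1})_{\lambda_{2},\lambda_{3}}$. For the second claim set
$\mu_{1}=\mu_{2}=0$.

\ \hfill $\Box$

\section{Appendix}\label{appendix}

For completeness we recall the standard construction behind (F3). Compare
\cite[Appendix 2]{Be2012}, which follows Polishchuk \cite{Po2008}.

Let $\Phi$ be a normalized cocycle and let $U\subset X$ be open. An object
of $\GG_{\Phi}(U)$ is a line bundle $L$ on $\pi^{-1}(U)$ together with
isomorphisms $g_{\lambda}(v):L_{v+\lambda}\to L_{v}$, holomorphic in $v$,
such that
\begin{equation}\label{eqn:twisted}
g_{\lambda_{1}}(v)\,g_{\lambda_{2}}(v+\lambda_{1})
=\Phi_{\lambda_{1},\lambda_{2}}(v)\,g_{\lambda_{1}+\lambda_{2}}(v).
\end{equation}
Morphisms are isomorphisms of line bundles which commute with the
$g_{\lambda}$. These data glue, so $\GG_{\Phi}$ is a stack, and the
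automorphisms of an object over $U$ are $\OO^{\times}(U)$.

Suppose that $\pi$ has a section $s$ over $U$. A line bundle $M$ on $U$ then
gives an object $\pi^{*}M$, with $g_{\lambda}(s+\nu)=\Phi_{\nu,\lambda}(s)$
for $\nu\in\Lambda$. Here (\ref{eqn:twisted}) is the cocycle condition on
$\Phi$. By (\ref{eqn:twisted}) again, the maps
$g_{\nu}(s):L_{s+\nu}\to L_{s}$ identify any object $(L,g)$ with the one
given by $M=s^{*}L$. So objects exist locally and are locally isomorphic,
and $\GG_{\Phi}$ is a gerbe.

To find its class, cover $X$ by open sets $U_{a}$ with sections $s_{a}$, and
write $s_{b}=s_{a}+\lambda_{ab}$ on overlaps. Let $L_{a}$ be the object over
$U_{a}$ given by $M=\OO$. The identification above is the isomorphism
$\varphi_{ab}:L_{a}\to L_{b}$ which multiplies by
$\Phi_{\lambda_{ab},\nu}(s_{a})$ at $s_{b}+\nu$. Evaluating at $s_{c}$ shows
that
\[
\varphi_{bc}\circ\varphi_{ab}
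=\Phi_{\lambda_{ab},\lambda_{bc}}(s_{a})\,\varphi_{ac}.
\]
The class of $\GG_{\Phi}$ is that of the \v{C}ech cocycle
$\varphi_{ac}^{-1}\varphi_{bc}\varphi_{ab}$, which fixes our sign
convention. The cocycle $\Phi_{\lambda_{ab},\lambda_{bc}}(s_{a})$ is the
image of $\Phi$ under the map in (F1), so this class is $[\Phi]$.

Finally, let $\Phi'=\Phi\cdot\delta C$. If the $g_{\lambda}$ satisfy
(\ref{eqn:twisted}) for $\Phi$, then the $C_{\lambda}g_{\lambda}$ satisfy it
for $\Phi'$. Define $I_{C}(L,g)=(L,Cg)$, leaving morphisms unchanged. Then
$I_{1}=\mathrm{id}$ and $I_{C'}\circ I_{C}=I_{C'C}$.

\end{document}
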